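\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=3cm,top=2cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assA}{\textbf{A}\hspace{-3pt}}
\newtheorem{assH}{\textbf{H}\hspace{-3pt}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
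\newcommand{\ts}{\theta_\star}
\newcommand{\tmin}{\theta_{\min}}
\newcommand{\tmax}{\theta_{\max}}
\newcommand{\hth}{\hat\theta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Fro}{\mathrm{F}}
\newcommand{\Wass}{\mathbf{W}}

\title{Maximum likelihood estimation of regularisation parameters without convexity:\\ unimodality of the marginal likelihood and dimension-free convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regularisation parameter of a linear inverse problem can be set by maximising the marginal likelihood with a stochastic approximation scheme driven by a proximal Langevin sampler. The known global guarantees for this method assume that the negative log marginal likelihood is convex, and they do not control the cost in high dimension. We remove the assumption and bound the cost, for Gaussian noise and a scalar parameter. For every log-concave prior and every non-trivial forward operator, the expected log marginal likelihood has exactly one stationary point, which is the true parameter. For regularisers such as the $\ell_1$ norm and total variation, the observed marginal likelihood is itself unimodal, and strongly log-concave around its maximiser, with probability $1-O(d^{-1/2})$ when a fixed fraction of the $d$ unknowns is effectively observed. Finally, under a second moment bound on the posterior, the scheme with one Langevin step per iteration finds the maximiser from any initial parameter, to accuracy $\varepsilon+d^{-1/2}$, in a number of iterations that is polynomial in $1/\varepsilon$ and independent of $d$. No mixing assumption is used. We verify the moment bound for $\ell_1$ regularisation, however ill-conditioned the operator, and for total variation denoising.
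\end{abstract}

\section{Introduction}

Deblurring, inpainting, tomography and compressive sensing all ask for an image $x\in\R^d$ given data
\begin{equation}\label{eq:model}
y=Ax+\sigma z ,
\end{equation}
where $A$ is a known linear operator and $z$ is standard Gaussian noise. The Bayesian treatment uses a prior $p(x|\theta)\propto\exp[-\theta g(x)]$, where $g$ is convex and usually not smooth. The quality of the reconstruction depends heavily on $\theta$. The empirical Bayes choice of $\theta$ is a minimiser of
\[
F(\theta)=-\log p(y|\theta),\qquad p(y|\theta)=\int_{\R^d}p(y|x)\,p(x|\theta)\,\rmd x .
\]
Vidal, De Bortoli, Pereyra and Durmus \cite{partI} compute it with a stochastic approximation proximal gradient (SAPG) scheme. Each iteration makes one step of the Moreau--Yosida unadjusted Langevin algorithm (MYULA) \cite{myula} in $x$, followed by one gradient step in $\theta$. In the companion paper \cite{partII}, the same authors prove that the scheme converges to a minimiser of $F$ provided $F$ is convex.

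This leaves two questions. The first is whether the optimisation problem is well posed. As noted in \cite{partII}, convexity of $F$ can seldom be checked, and we will see that the expectation of $F$ is never convex on the whole half-line. Still, \cite[Section~3.1]{partI} reports that a second maximiser was never observed. It conjectures that in high dimension the marginal likelihood has a single maximiser, around which it is strongly log-concave, and leaves the non-separable case open. The second question is why the scheme is so cheap. The constants in \cite{partII} come from drift and minorisation conditions on $\R^d$, and their growth with $d$ is not controlled.

We answer both questions for a scalar parameter.
\begin{enumerate}
\item If the image is drawn from the prior with parameter $\ts$, then $\theta\mapsto\E[F(\theta)]$ is strictly decreasing before $\ts$ and strictly increasing after it (Theorem~\ref{thm:pop}). This holds for the scale parameter of any log-concave prior, in any dimension and at any noise level. No symmetry, smoothness or product structure is needed.
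\item For one-homogeneous $g$, the function $F$ built from a single observation is, with high probability, unimodal and strongly convex around its minimiser (Theorem~\ref{thm:sample}). This proves the conjecture of \cite{partI} for such models. Improper priors such as total variation are included.
\item The SAPG scheme then finds the global minimiser in a number of iterations that depends on $d$ only through per-pixel quantities (Theorem~\ref{thm:algo} and Corollary~\ref{cor:end}).
\end{enumerate}

The first two results come from one identity, Lemma~\ref{lem:key}. The score of $\theta$ is not monotone in $\theta$. However, up to a centred term and a normalisation, it is monotone in the \emph{amplitude of the signal}, for every image and every realisation of the noise. For a scale family, changing the amplitude amounts to changing the true parameter. We can therefore compare the observed score with the score of an artificial data set for which $\theta$ is correct. The third result uses that $g$ concentrates under the posterior. A gradient estimate is then accurate as soon as the relative entropy of the sampler \emph{per pixel} is small, which happens long before the chain has mixed.

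Stochastic approximation with Markovian or biased gradients is analysed in \cite{atchade,soul,tadic}. These works obtain a global minimiser under convexity, and otherwise only stationary points. Particle methods for the same problem were developed in \cite{kuntz,ipla,pipla,sharrock}. Their global guarantees likewise rest on assumptions about the landscape, such as joint strong log-concavity in $(\theta,x)$, an extended log-Sobolev inequality \cite{caprio} or a Polyak--{\L}ojasiewicz inequality for $F$ \cite{cuin}. Closest to our third result is the work of Fan, Ko, Loureiro, Lu and Shen \cite{fan}. They show that a single adaptive Langevin diffusion reaches a critical point of the limiting free energy in dimension-free time. Their setting is a design with independent entries, a smooth product prior and a uniform log-Sobolev inequality for the posterior, in the limit $d\to\infty$. Empirical Bayes for product priors in regression is also studied in \cite{fanflow,leedeb}, and bias bounds for MYULA at a fixed parameter, with a strongly convex data term, in \cite{xin}. We know of no earlier unimodality theorem for non-separable, non-Gaussian models.

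Our tools are classical. We use Stein's identity \cite{stein}, the Brascamp--Lieb inequality \cite{bl} and the varentropy bound of Nguyen and Wang in the form given in \cite{fmw}. The non-expansiveness of the posterior mean is known in imaging from \cite{louchet}. The analysis of the sampler builds on the convex optimisation viewpoint of Durmus, Majewski and Miasojedow \cite{dmm}.

Section~\ref{sec:not} fixes notation and Section~\ref{sec:setting} describes the model and the scheme. Section~\ref{sec:results} states the results and discusses their limits. All proofs are in Section~\ref{sec:proofs}.

\section{Notations and conventions}\label{sec:not}

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $\|\cdot\|_\Fro$ for the Frobenius norm, and $t_+=\max(t,0)$. For a probability measure $\mu$, the mean and variance of a function $h$ are $\mu(h)$ and $\Var_\mu(h)$. The Kullback--Leibler divergence is $\KL(\mu|\nu)$ and the Wasserstein distance of order two is $\Wass(\mu,\nu)$. A log-concave measure may be supported on a proper affine subspace. We write $\Pi_\Theta$ for the projection onto an interval $\Theta$, and $\int_a^b=-\int_b^a$ if $b<a$. For convex $h$ and $\lambda>0$, the Moreau--Yosida envelope is $h^\lambda(x)=\min_{x'}\{h(x')+\|x-x'\|^2/(2\lambda)\}$, and the minimiser is $\prox_h^\lambda(x)$. Recall that $\nabla h^\lambda(x)=\{x-\prox^\lambda_h(x)\}/\lambda$.

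\section{Marginal likelihood and the stochastic approximation scheme}\label{sec:setting}

\subsection{Problem statement}

Let $A\in\R^{d_y\times d}$ and $f_y(x)=\|y-Ax\|^2/(2\sigma^2)$. Projecting $y$ onto the range of $A$ changes $f_y$ by a constant only. We may thus assume that $A$ is onto, so that $d_y\le d$.

\begin{assA}\label{A1}
The function $g:\R^d\to[0,+\infty)$ is convex and positively homogeneous of degree one. Its zero set is a linear subspace $\mathsf N$ on which $A$ is injective, and $\dim\mathsf N<d_y$.
\end{assA}

\begin{assA}\label{A2}
$\Theta=[\tmin,\tmax]$ with $\tmax\ge2\tmin>0$.
\end{assA}

For the $\ell_1$ norm $\mathsf N=\{0\}$, and for total variation $\mathsf N$ consists of the constant images. By subadditivity, $g$ is invariant under translations in $\mathsf N$. Set $p=d-\dim\mathsf N$. The prior is proportional to $\theta^p\exp[-\theta g(x)]$ and is flat along $\mathsf N$. With $V_\theta=f_y+\theta g$, the posterior is $\pi_\theta\propto\rme^{-V_\theta}$. Up to a constant, $F(\theta)=-p\log\theta-\log\int\rme^{-V_\theta}$, so that
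\begin{equation}\label{eq:Fder}
F'(\theta)=\pi_\theta(g)-p/\theta,\qquad F''(\theta)=p/\theta^2-\Var_{\pi_\theta}(g).
\end{equation}
The results on the shape of $F$ concern data generated by the model.

\begin{assH}\label{H1}
$y=Ax_\star+\sigma z$, where $z$ is standard Gaussian and independent of $x_\star$. The projection of $x_\star$ onto $\mathsf N^\perp$ has density proportional to $\exp[-\ts g]$, with $\ts\in\Theta$. The component of $x_\star$ in $\mathsf N$ is arbitrary.
\end{assH}

\subsection{Reduction to a scale family}\label{sec:red}

Let $U$ be a log-concave random vector in $\R^n$ and $Z$ an independent standard Gaussian vector. For $\theta>0$ and $v\in\R^n$, set
\begin{equation}\label{eq:scale}
Y_\theta=U/\theta+Z,\qquad m_\theta(v)=\E[U/\theta\,|\,Y_\theta=v],\qquad \Sigma_\theta(v)=\Cov(U/\theta\,|\,Y_\theta=v),
\end{equation}
and let $p_\theta$ be the density of $Y_\theta$. We have $0\preceq\Sigma_\theta\preceq\Id$ by Lemma~\ref{lem:bl} below.

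Our problem has this form. Let $P$ be the orthogonal projection onto $(A\mathsf N)^\perp$, which we identify with $\R^n$, where $n=d_y-\dim\mathsf N\le p$. Let $B$ be the restriction of $PA/\sigma$ to $\mathsf N^\perp$, and let $U=BX$, where $X$ has density proportional to $\rme^{-g}$ on $\mathsf N^\perp$. Integrating out the component of $x$ in $\mathsf N$ is a Gaussian integral, which gives
\[
F(\theta)=-\log p_\theta(v)+\text{const},\qquad v=Py/\sigma .
\]
Under $\pi_\theta$, the component of $x$ in $\mathsf N^\perp$ has density proportional to $\exp[-\|v-Bx\|^2/2-\theta g(x)]$. Under \textbf{H}\ref{H1}, we have $v=Y_{\ts}$ with $Z=Pz$.

We measure the information in the data by the \emph{effective dimension}
\[
D=\inf\{\tr[\Sigma_\theta(v)\Sigma_{\theta'}(v)]:\ \theta,\theta'\in\Theta,\ v\in\R^n\}\ \le\ d .
\]
It is easy to bound from below for Lipschitz regularisers.

\begin{assH}\label{H2}
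$g$ is Lipschitz with constant $M\sqrt d$.
\end{assH}

One can take $M=1$ for the $\ell_1$ norm and $M=\sqrt8$ for the isotropic total variation of a two-dimensional image.

\begin{proposition}\label{prop:D}
Assume \textbf{\textup{A}}\textup{\ref{A1}}, \textbf{\textup{A}}\textup{\ref{A2}} and \textbf{\textup{H}}\textup{\ref{H2}}, and let $(b_i)$ be the singular values of $B$. Then
\[
D\ \ge\ \Big(\sum_i b_i^{4/3}\Big)^3\Big/\Big(2\sum_i b_i^2+\tmax^2M^2d\Big)^2 .
\]
\end{proposition}
\begin{proof}See Section~\ref{sec:pfD}.\end{proof}

Thus $D$ is of order $d$ when $\tmax M$ and the $b_i$ are bounded and a fixed fraction of the $b_i$ stays away from zero. This covers denoising, deconvolution with a fixed kernel, and inpainting or compressive sensing at a fixed sampling rate. The other singular values may be arbitrarily small.

\subsection{The algorithm}

Let $\gamma,\lambda,\delta\in(0,1]$, $X_0\in\R^d$ and $\theta_0\in\Theta$, and let $(Z_k)_{k\ge1}$ be independent standard Gaussian vectors in $\R^d$. Define
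\begin{equation}\label{eq:sapg}
\begin{aligned}
X_{k+1}&=X_k-\gamma\nabla f_y(X_k)-(\gamma/\lambda)\{X_k-\prox^\lambda_{\theta_kg}(X_k)\}+\sqrt{2\gamma}\,Z_{k+1},\\
\theta_{k+1}&=\Pi_\Theta\big[\theta_k+(\delta/d)\{p/\theta_k-g(X_{k+1})\}\big],
\end{aligned}
\end{equation}
and return $\bar\theta_N=N^{-1}\sum_{k=0}^{N-1}\theta_k$. This is \cite[Algorithm~1]{partI} with one sample per iteration, constant step sizes and uniform weights. The factor $1/d$ in the step size is the scaling recommended there.

\section{Analysis of the landscape and of the convergence}\label{sec:results}

\subsection{Unimodality of the marginal likelihood}

We begin with the expected likelihood in the general setting \eqref{eq:scale}.

\begin{theorem}\label{thm:pop}
Let $U$ be a log-concave random vector that is not almost surely zero. Let $\ts>0$ and $\mathcal K(\theta)=\KL(p_{\ts}|p_\theta)$. For every $\theta>0$,
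\begin{equation}\label{eq:pop}
\mathcal K'(\theta)=\frac1{\theta\ts}\int_{\ts}^{\theta}J(a,\theta)\,\rmd a ,
\end{equation}
where, with $m=m_\theta(Y_a)$ and $\Sigma=\Sigma_\theta(Y_a)$,
\[
J(a,\theta)=\E\big[\ip{m}{(\Id-\Sigma)m}+\ip{U/a-m}{\Sigma(U/a-m)}\big].
\]
Moreover $J(a,\theta)>0$ and $J(a,\theta)\ge\E\tr[\Sigma_\theta(Y_a)\Sigma_a(Y_a)]$. In particular, $\ts$ is the only stationary point of $\mathcal K$ on $(0,+\infty)$.
\end{theorem}
\begin{proof}See Section~\ref{sec:pfpop}.\end{proof}

Up to a constant, $\mathcal K$ is the expectation of $F$. After the change of parameter $\theta\mapsto\theta^{1/\alpha}$, the theorem applies to all convex regularisers that are homogeneous of degree $\alpha\geq 1$, possibly with a conic constraint such as positivity.

\begin{remark}
The function $\mathcal K$ is never convex on $(\ts,+\infty)$. It is strictly increasing there, and it is bounded, since $\mathcal K(\theta)\le(1/\theta-1/\ts)^2\,\E\|U\|^2/2$ by joint convexity of $\KL$.
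\end{remark}

\begin{remark}
Log-concavity cannot be dropped. Let $n=1$, $\ts=1$ and $U$ be uniform on $\{R,2R\}$. As $R\to\infty$, $\mathcal K(1/s)/R^2$ converges to $\{(1-s)^2+(2-s)^2\}/4$, locally uniformly in $s\in(4/3,2)$. For large $R$ there is therefore a spurious local minimiser near $\theta=2/3$.
\end{remark}

The next result concerns the function that is actually optimised, which is built from one observation.

\begin{theorem}\label{thm:sample}
Assume \textbf{\textup{A}}\textup{\ref{A1}}, \textbf{\textup{A}}\textup{\ref{A2}}, \textbf{\textup{H}}\textup{\ref{H1}} and $D>0$. There are constants $c,C>0$, depending only on $\tmax/\tmin$, and an event $\mathsf G$ with
\[
\PP(\mathsf G)\ge1-C\,d^{5/2}/D^3
\]
such that the following hold.
\begin{enumerate}
\item[(a)] On $\mathsf G$, the function $F$ has a unique minimiser $\hth$ in $\Theta$, and
\begin{equation}\label{eq:secant}
(\theta-\hth)F'(\theta)\ \ge\ cD\,(\theta-\hth)^2/\ts^2\qquad\text{for all }\theta\in\Theta .
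\end{equation}
\item[(b)] On $\mathsf G$, $F''(\theta)\ge cD/\ts^2$ for all $\theta\in\Theta$ with $|\theta/\ts-1|\le cD/d$.
\item[(c)] $\E[(\hth/\ts-1)^2\,\mathbf 1_{\mathsf G}]\le Cd/D^2$.
\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{sec:pfsample}.\end{proof}

By \eqref{eq:secant}, $F$ has no stationary point and no local minimiser in $\Theta$ other than $\hth$. The operator, the noise level and the regulariser enter the bounds only through $D$. When $D$ is of order $d$, the exceptional probability is $O(d^{-1/2})$. In that case $F$ is strongly convex on a neighbourhood of $\ts$ of fixed size, and $\hth$ is within $O(d^{-1/2})$ of $\ts$.

\subsection{Convergence of the scheme}

Now fix $y$, which need not come from the model. We collect the per-pixel size of the problem in a single number $\Gamma\ge2$.

\begin{assH}\label{H3}
The numbers $L=\|A\|^2/\sigma^2$, $M$, $\tmax$ and $1/\tmin$ are at most $\Gamma$, and
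\[
f_y(X_0)+g(X_0)\le\Gamma d,\qquad \int_\Theta\int_{\R^d}\|x-X_0\|^2\,\pi_\theta(\rmd x)\,\rmd\theta\le\Gamma d .
\]
\end{assH}

Let $G(\theta)=\{\theta-\Pi_\Theta[\theta-\delta F'(\theta)/d]\}/\delta$ be the projected gradient of $F/d$, and set
\[
\varepsilon_N=\frac1{\delta N}+\Big(\frac\delta\gamma\Big)^{1/6}+(\gamma+\lambda)^{1/2}+d^{-1/2}.
\]

\begin{theorem}\label{thm:algo}
Assume \textbf{\textup{A}}\textup{\ref{A1}}, \textbf{\textup{A}}\textup{\ref{A2}}, \textbf{\textup{H}}\textup{\ref{H2}}, \textbf{\textup{H}}\textup{\ref{H3}} and $\gamma\le1/(2L)$. There is a universal constant $q$ such that, for all $\theta_0\in\Theta$ and $N\ge1$, the sequence \eqref{eq:sapg} has the following properties.
\begin{enumerate}
\item[(a)] $N^{-1}\sum_{k=0}^{N-1}\E[G(\theta_k)^2]\le\Gamma^q\varepsilon_N$.
\item[(b)] If a minimiser $\hth$ of $F$ in $\Theta$ satisfies $(\theta-\hth)F'(\theta)\ge d\,(\theta-\hth)^2/\Gamma$ for all $\theta\in\Theta$, then
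\[
\E|\bar\theta_N-\hth|\le\Gamma^q\varepsilon_N .
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{sec:pfalgo}.\end{proof}

No strong convexity, spectral gap or warm start is assumed. Theorem~\ref{thm:sample} supplies the hypothesis of (b). In the two settings below, \textbf{H}\ref{H3} can be verified as well.

\begin{corollary}\label{cor:end}
Assume \textbf{\textup{A}}\textup{\ref{A1}}, \textbf{\textup{A}}\textup{\ref{A2}}, \textbf{\textup{H}}\textup{\ref{H1}} and \textbf{\textup{H}}\textup{\ref{H2}}. Let $\Gamma_0\ge\max(2,L,M,\tmax,1/\tmin)$, and assume one of the following.
\begin{enumerate}
\item[(i)] $g$ is the $\ell_1$ norm, $\|A\|_\Fro^2\ge\sigma^2d/\Gamma_0$ and $X_0=0$.
\item[(ii)] $A$ is invertible, $\sigma^2\|A^{-1}\|^2\le\Gamma_0$, $\dim\mathsf N\le d/2$ and $X_0=A^{-1}y$.
\end{enumerate}
For $\varepsilon,\eta\in(0,1)$, take $\gamma=\lambda/2=\varepsilon^2/(2\Gamma_0)$, $\delta=\gamma\varepsilon^6$ and $N=\lceil2\Gamma_0\varepsilon^{-9}\rceil$. There is $C$, depending only on $\Gamma_0$ and $\eta$, such that with probability at least $1-\eta-Cd^{-1/2}$ over $y$, the function $F$ has a unique minimiser $\hth$ in $\Theta$ and, for every $\theta_0\in\Theta$,
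\[
\E\big[\,|\bar\theta_N-\hth|+|\bar\theta_N-\ts|\ \big|\ y\big]\le C(\varepsilon+d^{-1/2}).
\]
\end{corollary}
\begin{proof}See Section~\ref{sec:pfcor}.\end{proof}

In case (i) the operator may be singular or arbitrarily ill-conditioned. It may also contain a dictionary, so the synthesis models of \cite{partI} are covered. Case (ii) includes total variation denoising.

These results have limits. They concern Gaussian noise of known variance and one parameter, whereas \cite{partII} allows general likelihoods and vector parameters once convexity is granted. Unimodality is proved for data from the model. For arbitrary data we only claim approximate stationarity, in Theorem~\ref{thm:algo}(a). For total variation with an ill-conditioned operator, Theorems~\ref{thm:pop} and~\ref{thm:sample} apply as they stand, but we do not prove that \textbf{H}\ref{H3} holds with $\Gamma$ independent of $d$. We have not optimised the power of $\varepsilon$.

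\section{Proof of the main results}\label{thm:proofs}\label{sec:proofs}

\subsection{Technical lemmas}

Let $\mu(\rmd u)\propto\exp[\ip vu-\|u\|^2/2]\,\nu(\rmd u)$ be a probability measure on $\R^n$, with $\nu$ log-concave. The Brascamp--Lieb inequality \cite{bl} gives
\begin{equation}\label{eq:poincare}
\Var_\mu(h)\le\mu(\|\nabla h\|^2)
\end{equation}
for all locally Lipschitz $h\in\mathrm L^2(\mu)$. The conditional law of $U/\theta$ given $Y_\theta=v$ is of this form.

\begin{lemma}\label{lem:bl}
Let $\mu$ be as above, with mean $m$ and covariance $\Sigma$, and set $\xi=u-m$. Then $\Sigma\preceq\Id$. For every symmetric matrix $H$ and every $w\in\R^n$,
\[
\Var_\mu\ip\xi{H\xi}\le4\|H\|_\Fro^2,\qquad
|\Cov_\mu(\ip w\xi,\ip\xi{H\xi})|\le2\|H\|_\Fro\,\ip w{(\Id-\Sigma)w}^{1/2}.
\]
\end{lemma}
\begin{proof}
The first two claims are \eqref{eq:poincare} for linear and for quadratic functions. By \eqref{eq:poincare}, the bilinear form $\mathcal B(h_1,h_2)=\mu(\ip{\nabla h_1}{\nabla h_2})-\Cov_\mu(h_1,h_2)$ is positive semi-definite. Take $h_1=\ip w\xi$ and $h_2=\ip\xi{H\xi}$. Then $\mathcal B(h_1,h_1)=\ip w{(\Id-\Sigma)w}$ and $\mathcal B(h_2,h_2)\le4\|H\|_\Fro^2$. Since $\xi$ is centred, $\mathcal B(h_1,h_2)=-\Cov_\mu(h_1,h_2)$. The Cauchy--Schwarz inequality for $\mathcal B$ gives the last claim.
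\end{proof}

\begin{lemma}\label{lem:var}
Let $V=f+\theta g$ on $\R^k$, where $f(x)=\|v-Bx\|^2/2$ for some matrix $B$ and vector $v$, and $g\ge0$ is convex. Assume that $\pi\propto\rme^{-V}$ is a probability measure. Then for all $x_0\in\R^k$,
\[
\pi(V)\le k+V(x_0),\qquad\theta^2\Var_\pi(g)\le6k+4V(x_0).
\]
\end{lemma}
\begin{proof}
Integrate $V(x)\le V(x_0)+\ip{\nabla V(x)}{x-x_0}$ against $\pi$. The last term has mean $k$ by integration by parts, which proves the first bound. For any log-concave density $\pi\propto\rme^{-V}$ on $\R^k$ one has $\Var_\pi(V)\le k$ \cite[Theorem~2.3]{fmw}. By Pr\'ekopa's theorem the law of $Bx$ satisfies \eqref{eq:poincare}, so $\Var_\pi(f)\le2\pi(f)\le2\pi(V)$. Finally, $\theta^2\Var_\pi(g)\le2\Var_\pi(V)+2\Var_\pi(f)$.
\end{proof}

For a smooth vector field $w$ on $\R^n$ which has polynomial growth together with its Jacobian, set $\mathcal D(w)=\ip Z{w(Z)}-\dv w(Z)$. Gaussian integration by parts \cite{stein} gives
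\begin{equation}\label{eq:stein}
\E[\mathcal D(w)]=0,\qquad\E[\mathcal D(w)^2]\le\E\|w(Z)\|^2+\E\|\nabla w(Z)\|_\Fro^2 .
\end{equation}
When $w$ depends on $U$, we apply \eqref{eq:stein} conditionally on $U$.

Define the score $S_\theta(v)=-\theta\,\partial_\theta\log p_\theta(v)$. Differentiating $p_\theta(v)\propto\E\exp[-\|v-U/\theta\|^2/2]$ gives
\begin{equation}\label{eq:tweedie}
m_\theta=v+\nabla\log p_\theta,\qquad\nabla m_\theta=\Sigma_\theta,\qquad S_\theta=\ip{v-m_\theta}{m_\theta}-\tr\Sigma_\theta .
\end{equation}
The derivatives of $m_\theta$ in $v$ are cumulants of a measure satisfying \eqref{eq:poincare}, so they are bounded. Hence $S_\theta$ and its derivatives in $v$ have at most quadratic growth, locally uniformly in $\theta$. As $U$ has moments of all orders, this justifies the differentiations under the expectation and the uses of \eqref{eq:stein} below.

The following identity is the heart of the paper.

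\begin{lemma}\label{lem:key}
Fix $\theta,\ts>0$. For $a>0$, write $m=m_\theta(Y_a)$ and $\Sigma=\Sigma_\theta(Y_a)$, and set
\[
Q(a)=\ip m{(\Id-\Sigma)m}+\ip{U/a-m}{\Sigma(U/a-m)}\ \ge0 .
\]
Let $w(z)=\ts m_\theta(U/\ts+z)-\theta m_\theta(U/\theta+z)$. Then, for every value of $(U,Z)$,
\begin{equation}\label{eq:key}
\ts S_\theta(Y_{\ts})=\theta S_\theta(Y_\theta)+\int_{\ts}^\theta Q(a)\,\rmd a+\mathcal D(w),
\end{equation}
and $\|w(Z)\|^2\le(\theta-\ts)\int_{\ts}^\theta Q(a)\,\rmd a$.
\end{lemma}
\begin{proof}
Put $u=U/a$ and $\rho(a)=\ip{u-m}m$. By \eqref{eq:tweedie},
\begin{equation}\label{eq:Srho}
S_\theta(Y_a)=\rho(a)+\ip Zm-\tr\Sigma .
\end{equation}
Since $\rmd m/\rmd a=-\Sigma u/a$ and $a\rho(a)=\ip Um-a\|m\|^2$, we get
\[
\frac{\rmd}{\rmd a}\{a\rho(a)\}=-\ip u{\Sigma u}+2\ip m{\Sigma u}-\|m\|^2=-Q(a).
\]
Hence $\ts\rho(\ts)-\theta\rho(\theta)=\int_{\ts}^\theta Q(a)\,\rmd a$. Combining this with \eqref{eq:Srho} at $a=\ts$ and at $a=\theta$ gives \eqref{eq:key}. Next, $\rmd(am)/\rmd a=m-\Sigma u$, and
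\[
Q(a)=\|m-\Sigma u\|^2+\ip u{(\Sigma-\Sigma^2)u}\ge\|m-\Sigma u\|^2 .
\]
The bound on $w(Z)$ follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pop}}\label{sec:pfpop}

We have $\theta\mathcal K'(\theta)=\E[S_\theta(Y_{\ts})]$. By \eqref{eq:Srho} and \eqref{eq:stein}, $\E[S_\theta(Y_\theta)]=\E[\rho(\theta)]$. This vanishes because $m_\theta(Y_\theta)$ is the conditional mean of $U/\theta$. Taking expectations in \eqref{eq:key} now gives \eqref{eq:pop}, with $J(a,\theta)=\E[Q(a)]$.

Given $Y_a$, the vector $U/a$ has covariance $\Sigma_a(Y_a)$. Therefore
\begin{equation}\label{eq:condmean}
\E[\ip{U/a-m}{\Sigma(U/a-m)}\,|\,Y_a]\ge\tr[\Sigma_\theta(Y_a)\Sigma_a(Y_a)].
\end{equation}
If $U$ is not constant, both matrices on the right have the same non-zero range, namely the direction of the affine hull of the support of $U$. The trace is then positive. If $U$ is a non-zero constant, then $J(a,\theta)=\|U/\theta\|^2>0$. \qed

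\subsection{Proof of Proposition~\ref{prop:D}}\label{sec:pfD}

Fix $v$. Let $\Omega_\theta$ be the covariance of the probability measure $\pi\propto\rme^{-V}$ on $\mathsf N^\perp$, where $V(x)=\|v-Bx\|^2/2+\theta g(x)$. Then $\Sigma_\theta=B\Omega_\theta B^\top$. The Cram\'er--Rao inequality gives $\tr\Omega_\theta^{-1}\le\mathcal I$, where $\mathcal I=\pi(\|\nabla V\|^2)$. Integrating by parts in the quadratic term,
\[
\mathcal I=\pi(\ip{\nabla V}{B^\top(Bx-v)})+\theta\,\pi(\ip{\nabla V}{\nabla g})\le\|B\|_\Fro^2+\theta M(d\,\mathcal I)^{1/2}.
\]
Thus $\mathcal I\le2\|B\|_\Fro^2+\tmax^2M^2d$.

Let $H=\Omega_\theta^{1/2}B^\top B\,\Omega_{\theta'}^{1/2}$, so that $\|H\|_\Fro^2=\tr[\Sigma_\theta\Sigma_{\theta'}]$ and $B^\top B=\Omega_\theta^{-1/2}H\,\Omega_{\theta'}^{-1/2}$. H\"older's inequality for singular values (a consequence of Horn's inequalities, see \cite{bhatia}) bounds the Schatten quasi-norm of order $2/3$ of a product of three matrices by the product of their Frobenius norms. Hence
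\[
\Big(\sum_ib_i^{4/3}\Big)^3\le\tr\Omega_\theta^{-1}\cdot\tr[\Sigma_\theta\Sigma_{\theta'}]\cdot\tr\Omega_{\theta'}^{-1},
\]
and the result follows. \qed

\subsection{Proof of Theorem~\ref{thm:sample}}\label{sec:pfsample}

Multiplying $g$ by a constant and dividing $\theta$ by the same constant changes nothing, so we assume $\tmin=1$. In this section, $\lesssim$ and the constants $c,C$ depend only on $\tmax$. We may assume $d^{5/2}\le D^3$, since otherwise $\mathsf G$ can be taken empty. We work in the reduced model of Section~\ref{sec:red}, where $\theta F'(\theta)=S_\theta(Y_{\ts})$.

\medskip\noindent\textbf{Step 1: a priori bounds.}
Let $\Lambda=d+\|Z\|^2/2+\ts g(x_\star)$. By homogeneity, $\ts g(x_\star)$ has the Gamma distribution with shape $p$. So $\Lambda-d$ is Gamma with shape $p+n/2\le3d/2$. Thus $\E[\Lambda]\lesssim d$, and by Chebyshev's inequality the event $\mathsf G_0=\{\Lambda\le4d\}$ has probability at least $1-1/d$.

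Apply Lemma~\ref{lem:var} with $x_0$ the projection of $x_\star$ onto $\mathsf N^\perp$. It gives $\pi_\theta(g)+\Var_{\pi_\theta}(g)\lesssim\Lambda$ for $\theta\in[1/2,2\tmax]$. Exponential tilts of $\pi_\theta$ by $g$ belong to the same family. By Taylor's formula, for $\theta\in\Theta$ and $|t|\le1/2$,
\[
\log\pi_\theta(\rme^{t(g-\pi_\theta(g))})\lesssim t^2\Lambda .
\]
Taking $t=\pm1/(2\sqrt\Lambda)$ bounds the third absolute central moment of $g$ by $C\Lambda^{3/2}$. With \eqref{eq:Fder}, this shows that on $\Theta$,
\begin{equation}\label{eq:apriori}
|F'|+|F''|\lesssim\Lambda,\qquad|F'''|\lesssim\Lambda^{3/2}.
\end{equation}
As a function of $v$, we have $S_\theta=\theta\pi_\theta(g)-p$. With $\xi=Bx-m_\theta$, it follows that
\[
\nabla S_\theta=\theta\,\pi_\theta(\{g-\pi_\theta(g)\}\xi),\qquad\nabla^2S_\theta=\theta\,\pi_\theta(\{g-\pi_\theta(g)\}\xi\xi^\top).
\]
Also $\theta\,\partial_\theta m_\theta=-\nabla S_\theta$ by \eqref{eq:tweedie}. Lemma~\ref{lem:bl} then gives, at $v=Y_{\ts}$ and for $\theta\in\Theta$,
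\begin{equation}\label{eq:gradS}
\|\nabla S_\theta\|+\|\nabla^2S_\theta\|_\Fro\lesssim\sqrt\Lambda,\qquad\|m_\theta-m_{\ts}\|\lesssim|\theta-\ts|\sqrt\Lambda .
\end{equation}

\medskip\noindent\textbf{Step 2: the slope at a fixed point.}
Fix $\theta\in\Theta$. By \eqref{eq:key},
\begin{equation}\label{eq:slope}
\sgn(\theta-\ts)\,\theta\ts F'(\theta)\ge D|\theta-\ts|-\zeta_\theta,
\end{equation}
where
\[
\zeta_\theta=\Big|\int_{\ts}^\theta(D-Q(a))_+\,\rmd a\Big|+\theta|S_\theta(Y_\theta)|+|\mathcal D(w)| .
\]
We show that $\E[\zeta_\theta^2]\lesssim d$ by treating the three terms in turn.

Let $R=\ip{U/a-m}{\Sigma(U/a-m)}\le Q(a)$ and $\bar R=\E[R\,|\,Y_a]$. By \eqref{eq:condmean}, $\bar R\ge D$. By \eqref{eq:poincare} and $\Sigma^2\preceq\Sigma$, we have $\Var(R\,|\,Y_a)\le4\bar R$. Since $(D-R)_+\le(D/\bar R)(\bar R-R)_+$, we obtain $\E[(D-Q(a))_+^2]\le4D\le4d$.

Next, $S_\theta(Y_\theta)=\E[g(X)-p\,|\,Y_\theta]$, where $g(X)$ is Gamma with shape $p$. Hence
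\begin{equation}\label{eq:fisher}
\E[S_\theta(Y_\theta)^2]\le p .
\end{equation}

Finally, $\|\nabla w\|_\Fro^2\le\tmax^2n$. By Lemma~\ref{lem:key}, \eqref{eq:pop} and \eqref{eq:apriori},
\[
\E\|w(Z)\|^2\le(\theta-\ts)\,\theta\ts\,\E[F'(\theta)]\lesssim d .
\]
So $\E[\mathcal D(w)^2]\lesssim d$ by \eqref{eq:stein}.

\medskip\noindent\textbf{Step 3: the curvature at a fixed point.}
Fix $\theta\in\Theta$ and drop it from the notation. For a vector field $\phi$, let $\mathcal A\phi=\ip{v-m}\phi-\dv\phi$, and set $\chi=\ip m{(\Id-\Sigma)m}$. By \eqref{eq:tweedie}, $S=\mathcal Am$. Differentiating this in $\theta$, and using $\theta\,\partial_\theta m=-\nabla S$, gives
\[
\theta\,\partial_\theta S=\ip{\nabla S}m-\mathcal A(\nabla S).
\]
Differentiating it in $v$ gives $\nabla S=(\Id-\Sigma)m+\Sigma(v-m)-\nabla\tr\Sigma$. As $\Sigma=\nabla m$ is symmetric, $\dv(\Sigma m)=\ip m{\nabla\tr\Sigma}+\tr\Sigma^2$. Therefore
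\[
\ip{\nabla S}m=\chi+\tr\Sigma^2+\mathcal A(\Sigma m).
\]
Since $\theta^2F''=\theta\,\partial_\theta S-S$, we arrive at
\begin{equation}\label{eq:curv}
\theta^2F''(\theta)=\chi+\tr\Sigma^2-\mathcal A\phi,\qquad\phi=\nabla S+(\Id-\Sigma)m,
\end{equation}
where all terms are evaluated at $v=Y_{\ts}$.

We have $\nabla\phi=\nabla^2S+\Sigma-\Sigma^2-\partial_m\Sigma$, where $\partial_m\Sigma$ is the derivative of $\Sigma$ in the direction $m$. For symmetric $H$, $\tr[H\,\partial_m\Sigma]=\Cov(\ip m\xi,\ip\xi{H\xi})$. Hence $\|\partial_m\Sigma\|_\Fro\le2\sqrt\chi$ by Lemma~\ref{lem:bl}. Also $\|(\Id-\Sigma)m\|^2\le\chi$. With \eqref{eq:gradS}, this yields
\[
\|\phi\|^2+\|\nabla\phi\|_\Fro^2\lesssim\Lambda+\chi .
\]

Write $\mathcal A\phi=\zeta'_\theta+\ip{m_{\ts}-m}\phi$, where $\zeta'_\theta=\ip{Y_{\ts}-m_{\ts}}\phi-\dv\phi$. Since $\E[Z\,|\,Y_{\ts}]=Y_{\ts}-m_{\ts}(Y_{\ts})$, the variable $\zeta'_\theta$ is the conditional expectation of $\mathcal D(\phi(U/\ts+\cdot))$ given $Y_{\ts}$. By \eqref{eq:stein},
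\[
\E[\zeta'_\theta]=0,\qquad\E[(\zeta'_\theta)^2]\lesssim d+\E[\chi].
\]
By \eqref{eq:gradS} and Young's inequality, $|\ip{m_{\ts}-m}\phi|\le\chi/2+C_1|\theta-\ts|\Lambda$ for a constant $C_1$. As $\tr\Sigma^2\ge D$, \eqref{eq:curv} becomes
\begin{equation}\label{eq:curv2}
\theta^2F''(\theta)\ge D+\chi/2-C_1|\theta-\ts|\Lambda-\zeta'_\theta .
\end{equation}
The left side is at most $p$ by \eqref{eq:Fder}. Taking expectations gives $\E[\chi]\lesssim d$, and so $\E[(\zeta'_\theta)^2]\lesssim d$.

\medskip\noindent\textbf{Step 4: uniform bounds.}
Let $\omega=D/(32C_1d)$ and $I=\Theta\cap[\ts-2\omega,\ts+2\omega]$. On $\mathsf G_0$, we have $C_1|\theta-\ts|\Lambda\le D/4$ on $I$, and $\theta^2F''$ is Lipschitz with constant $Cd^{3/2}$ by \eqref{eq:apriori}. Take a grid of $I$ with mesh $cD/d^{3/2}$. It has $O(\sqrt d)$ points, and $\PP(\zeta'_\theta>D/4)\lesssim d/D^2$ at each of them. For $c$ small, \eqref{eq:curv2} shows that on $\mathsf G_0$, outside an event of probability $O(d^{3/2}/D^2)$,
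\begin{equation}\label{eq:near}
\theta^2F''(\theta)\ge D/4\qquad\text{for all }\theta\in I .
\end{equation}

On $\mathsf G_0$, the map $\theta\mapsto\theta\ts F'(\theta)-D(\theta-\ts)/2$ is Lipschitz with constant $Cd$. On each of the at most two intervals forming $\{\theta\in\Theta:|\theta-\ts|\ge\omega\}$, take a grid with mesh $cD\omega/d$. There are $O(d^2/D^2)$ points, and $\PP(\zeta_\theta>D\omega/4)\lesssim d^3/D^4$ at each of them. For $c$ small, \eqref{eq:slope} shows that on $\mathsf G_0$, outside an event of probability $O(d^5/D^6)$,
\begin{equation}\label{eq:far}
\sgn(\theta-\ts)\,\theta\ts F'(\theta)\ge D|\theta-\ts|/2\qquad\text{for all }\theta\in\Theta\text{ with }|\theta-\ts|\ge\omega .
\end{equation}
Let $\mathsf G$ be the event on which \eqref{eq:near} and \eqref{eq:far} hold. Since $d^{5/6}\le D\le d$,
\[
1-\PP(\mathsf G)\lesssim1/d+d^{3/2}/D^2+d^5/D^6\lesssim d^{5/2}/D^3 .
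\]

\medskip\noindent\textbf{Step 5: conclusion.}
Claim (b) is \eqref{eq:near}. On $\mathsf G$, let $\hth$ be a minimiser of $F$ in $\Theta$. By \eqref{eq:far}, $|\hth-\ts|<\omega$. For $\theta\in I$, the optimality condition $(\theta-\hth)F'(\hth)\ge0$ and \eqref{eq:near} give \eqref{eq:secant}. For $\theta\notin I$, the numbers $\theta-\hth$ and $\theta-\ts$ have the same sign and $|\theta-\hth|\le2|\theta-\ts|$, so \eqref{eq:far} gives \eqref{eq:secant}. This inequality implies that $\hth$ is unique, which proves (a). At $\theta=\ts$ it gives $|\hth-\ts|\lesssim|F'(\ts)|/D$, and (c) follows from \eqref{eq:fisher}. \qed

\subsection{Proof of Theorem~\ref{thm:algo}}\label{sec:pfalgo}

In this section, $\lesssim$ and the constants $C,C_2$ stand for universal powers of $\Gamma$. Write $f=f_y$, $\beta=\gamma+\lambda$ and $\mathcal E=1+(f+g)/d$. By Lemma~\ref{lem:var} with $x_0=X_0$, there is $K$ with $16/\tmin^2\le K\lesssim d$ such that
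\begin{equation}\label{eq:K}
\pi_\theta(f+g)\lesssim d,\qquad\Var_{\pi_\theta}(g)\le K\qquad\text{for all }\theta\in[\tmin/4,4\tmax].
\end{equation}
In particular $|F'|+|F''|\lesssim d$ on $\Theta$. Let $X_k^+=X_k-\gamma\nabla f(X_k)-\gamma\nabla(\theta_kg)^\lambda(X_k)$, so that $X_{k+1}=X_k^++\sqrt{2\gamma}Z_{k+1}$. We write $\E_j$ for the conditional expectation given $Z_1,\dots,Z_j$.

\begin{lemma}\label{lem:step}
For all $k\geq 0$ and $w\in\R^d$,
\begin{equation}\label{eq:step}
\|X_k^+-w\|^2\le\|X_k-w\|^2-2\gamma\{V_{\theta_k}(X_k)-V_{\theta_k}(w)\}+C\gamma\beta\{f(w)+d\}.
\end{equation}
Moreover, for $k\ge j$,
\begin{equation}\label{eq:mom}
\E_j\|X_k^+-X_j\|^2+\gamma d\sum_{i=j}^k\E_j[\mathcal E(X_i)]\lesssim(k-j+1)\,\gamma d\,\mathcal E(X_j).
\end{equation}
\end{lemma}
\begin{proof}
Write $x=X_k$, $\theta=\theta_k$ and $s=\nabla(\theta g)^\lambda(x)$. As $\theta g$ is convex and Lipschitz with constant $\ell=\theta M\sqrt d$, we have $\|s\|\le\ell$ and $\theta g-\lambda\ell^2/2\le(\theta g)^\lambda\le\theta g$. By convexity of the envelope,
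\[
\ip s{x-w}\ge\theta g(x)-\theta g(w)-\lambda\ell^2/2 .
\]
With $\Delta=\|A(x-w)\|^2/\sigma^2$, we also have
\begin{gather*}
\ip{\nabla f(x)}{x-w}=f(x)-f(w)+\Delta/2,\\
\|\nabla f(x)+s\|^2\le2L\Delta+4\|\nabla f(w)\|^2+4\ell^2\le2L\Delta+8Lf(w)+4\ell^2 .
\end{gather*}
Expand $\|X_k^+-w\|^2$. The terms in $\Delta$ add up to $\gamma(2\gamma L-1)\Delta\le0$, and \eqref{eq:step} follows. For \eqref{eq:mom}, take $w=X_j$, use $\E_j\|X_{i+1}-w\|^2=\E_j\|X_i^+-w\|^2+2\gamma d$, and sum over $i$.
\end{proof}

The next lemma turns a bound on the relative entropy into a bound on $g$. It allows a multiplier that depends on the sample. We need this because $\theta_k$ and $X_k$ are dependent.

\begin{lemma}\label{lem:gibbs}
Let $\vartheta\in\Theta$, $\pi=\pi_\vartheta$ and $u=g-\pi(g)$. Let $X$ have law $\mu$ with finite second moment. Let $a$ be any random variable on the same space with values in $\mathsf J=[-2\tmax,\vartheta-\tmin/2]$. Then
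\[
\E[a\,u(X)]\le\KL(\mu|\pi)+K\,\E[a^2]+1 .
\]
\end{lemma}
\begin{proof}
Let $\mathsf J'=\mathsf J+[-K^{-1/2},K^{-1/2}]$. For $s\in\mathsf J'$ we have $\vartheta-s\in[\tmin/4,4\tmax]$. So \eqref{eq:K} and Taylor's formula give $\pi(\rme^{su})\le\rme^{Ks^2/2}$. Set $\psi=\sup_{s\in\mathsf J}(su-Ks^2)$. Jensen's inequality on the intervals $[s-K^{-1/2},s+K^{-1/2}]$ gives
\[
\rme^\psi\le\rme^{1/3}\,\frac{\sqrt K}2\int_{\mathsf J'}\rme^{su-Ks^2}\,\rmd s .
\]
Hence $\pi(\rme^\psi)\le\rme^{1/3}(\sqrt K/2)\int_\R\rme^{-Ks^2/2}\,\rmd s<\rme$. The Gibbs variational principle now gives $\E[\psi(X)]\le\KL(\mu|\pi)+1$, and $a\,u(X)-Ka^2\le\psi(X)$.
\end{proof}

Let $e_k=|g(X_k)-\pi_{\theta_{k-1}}(g)|/d$ be the error in the $k$-th gradient estimate.

\begin{proposition}\label{prop:err}
$N^{-1}\sum_{k=1}^N\E[e_k]\lesssim\varepsilon_N$.
\end{proposition}
\begin{proof}
By \eqref{eq:K} and \eqref{eq:mom} with $j=0$, for all $l\ge1$,
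\begin{equation}\label{eq:crude}
\sum_{k=1}^l\E[e_k]\lesssim l,\qquad\sum_{k=0}^{l-1}\E[\mathcal E(X_k)]\lesssim l,\qquad\E[R_{l-1}]\lesssim l\gamma d,
\end{equation}
where $R_k=\|X_k^+-X_0\|^2$. Let $t=(\delta/\gamma)^{1/6}+\beta^{1/2}+d^{-1/2}$. By the first bound in \eqref{eq:crude}, we may assume that $t$ is smaller than any fixed negative power of $\Gamma$. In particular $t\le\min(1,\tmin/2)$. Let $b\ge1$ be an integer with $\delta b\le t$, to be chosen below, and set $T=b\gamma$.

Split $\Theta$ into intervals with lengths in $[t,2t]$. By \textbf{H}\ref{H3}, each of them contains a point $\vartheta$ with $\pi_\vartheta(\|\cdot-X_0\|^2)\le\Gamma d/t$. Fix $j\ge0$ and work conditionally on $Z_1,\dots,Z_j$. Let $\vartheta$ be the point chosen in the interval containing $\theta_j$, and let $\pi=\pi_\vartheta$. Denote by $\mu_k$ and $\mu_k^+$ the conditional laws of $X_k$ and $X_k^+$.

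\emph{Relative entropy over a window.}
Let $\mathcal H(\mu)=\int\mu\log\mu$. For $k>j$, the law $\mu_k$ is the convolution of $\mu_{k-1}^+$ with $\mathrm N(0,2\gamma\Id)$. Both $\mu_{k-1}^+$ and $\pi$ have finite second moments and $\mathcal H(\pi)$ is finite. Under these conditions, \cite[Lemma~5]{dmm} states that
\[
2\gamma\{\mathcal H(\mu_k)-\mathcal H(\pi)\}\le\Wass^2(\mu_{k-1}^+,\pi)-\Wass^2(\mu_k,\pi).
\]
On an extension of the probability space, let $W_k$ have law $\pi$ and be optimally coupled with $X_k$. By \eqref{eq:step} with $w=W_k$, and \eqref{eq:K},
\[
2\gamma\,\E_j[V_{\theta_k}(X_k)-V_{\theta_k}(W_k)]\le\Wass^2(\mu_k,\pi)-\Wass^2(\mu_k^+,\pi)+C\gamma\beta d .
\]
We have $V_{\theta_k}=V_\vartheta+(\theta_k-\vartheta)g$ and $\KL(\mu_k|\pi)=\mu_k(V_\vartheta)-\pi(V_\vartheta)+\mathcal H(\mu_k)-\mathcal H(\pi)$. Set
\[
\Xi_k=\KL(\mu_k|\pi)+\E_j[(\theta_k-\vartheta)\{g(X_k)-g(W_k)\}].
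\]
Adding the two inequalities and summing over $k$, we obtain
\[
2\gamma\sum_{k=j+1}^{j+b}\Xi_k\le\Wass^2(\mu_j^+,\pi)-\Wass^2(\mu_{j+b}^+,\pi)+CT\beta d .
\]
The law $\mu_j^+$ is a point mass. If $W$ has law $\pi$ and is optimally coupled with $X_{j+b}^+$, the difference of the two squared distances therefore equals
\[
R_j-\E_j[R_{j+b}]+2\,\E_j\ip{W-X_0}{X_{j+b}^+-X_j^+}.
\]
By \eqref{eq:mom}, $\E_j\|X_{j+b}^+-X_j^+\|^2\lesssim Td\,\mathcal E(X_j)$. The Cauchy--Schwarz inequality and the choice of $\vartheta$ give
\begin{equation}\label{eq:window}
\frac1{bd}\sum_{k=j+1}^{j+b}\Xi_k\le\frac{R_j-\E_j[R_{j+b}]}{2Td}+C\big\{(tT)^{-1/2}\mathcal E(X_j)+\beta\big\}.
\end{equation}

\emph{From entropy to the gradient error.}
Let $u_k=g(X_k)-\pi(g)$ and $\bar u_j=(bd)^{-1}\sum_{k=j+1}^{j+b}|u_k|$. By \eqref{eq:sapg} and \eqref{eq:K}, $|\theta_k-\theta_{k-1}|\lesssim\delta(1+|u_k|/d)$. Since also $|\theta_k-\vartheta|\le\tmax$, for $j\le k\le j+b$ we have
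\begin{equation}\label{eq:drift}
|\theta_k-\vartheta|\lesssim t+\delta b\,\bar u_j,\qquad(\theta_k-\vartheta)^2\lesssim t^2+\delta b\,\bar u_j .
\end{equation}
Apply Lemma~\ref{lem:gibbs} with $a=\vartheta-\theta_k+t\sgn(u_k)$, which lies in $\mathsf J$. By Young's inequality and \eqref{eq:K},
\[
\E_j[(\theta_k-\vartheta)\{g(W_k)-\pi(g)\}]\le K\,\E_j[(\theta_k-\vartheta)^2]+1 .
\]
Together these give
\[
t\,\E_j|u_k|\le\Xi_k+3K\,\E_j[(\theta_k-\vartheta)^2]+2Kt^2+2 .
\]
Averaging over $k$ and using \eqref{eq:drift} and $1/d\le t^2$, we get
\[
t\,\E_j[\bar u_j]\le\frac1{bd}\sum_{k=j+1}^{j+b}\Xi_k+C_2\{t^2+\delta b\,\E_j[\bar u_j]\},
\]
where $C_2\ge1$ does not depend on $b$.

Now choose $b=\lfloor t/(2C_2\delta)\rfloor$. Since $\delta\le t^6$ and $t$ is small, $b\ge1$ and $t/\delta\lesssim b$. Hence $(tT)^{-1/2}\lesssim(\delta/\gamma)^{1/2}/t\le t^2$. Also $\beta\le t^2$. Absorbing the last term on the right and using \eqref{eq:window}, we find
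\begin{equation}\label{eq:ubar}
\E_j[\bar u_j]\le\frac{R_j-\E_j[R_{j+b}]}{tTd}+Ct\,\mathcal E(X_j).
\end{equation}

\emph{Summation over windows.}
Take expectations in \eqref{eq:ubar} and sum over $j=0,\dots,N-1$. By \eqref{eq:crude},
\[
\sum_{j<N}\E[R_j-R_{j+b}]\le\sum_{j<b}\E[R_j]\lesssim bTd .
\]
Therefore $\sum_{j<N}\E[\bar u_j]\lesssim b/t+Nt\lesssim1/\delta+Nt$. The map $\theta\mapsto\pi_\theta(g)$ is $K$-Lipschitz on $\Theta$, so \eqref{eq:drift} gives $b^{-1}\sum_{k=j+1}^{j+b}e_k\lesssim\bar u_j+t$. Each $k$ with $b\le k\le N$ belongs to $b$ of these windows. The indices $k<b$ contribute at most $Cb\lesssim1/\delta$, by \eqref{eq:crude}. Hence $\sum_{k=1}^N\E[e_k]\lesssim1/\delta+Nt=N\varepsilon_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
The left sides of (a) and (b) are always $\lesssim1$, and $\delta\le\varepsilon_N^6$. We may thus assume $\delta\sup_\Theta|F''|\le d$. Let $h(\theta)=\Pi_\Theta[\theta-\delta F'(\theta)/d]$. By \eqref{eq:Fder} and \eqref{eq:sapg},
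\[
|\theta_k-h(\theta_{k-1})|\le\delta e_k .
\]

(a) The descent inequality for projected gradient steps gives $F(h(\theta))\le F(\theta)-d\delta\,G(\theta)^2/2$. As $|F'|\lesssim d$,
\[
F(\theta_k)\le F(\theta_{k-1})-d\delta\,G(\theta_{k-1})^2/2+Cd\delta e_k .
\]
The oscillation of $F$ on $\Theta$ is $\lesssim d$. Sum over $k$ and apply Proposition~\ref{prop:err}.

(b) The map $h$ is non-decreasing and $h(\hth)=\hth$. For $\theta\ge\hth$, the hypothesis gives $\hth\le h(\theta)\le\hth+(1-\delta/\Gamma)(\theta-\hth)$. The case $\theta\le\hth$ is symmetric. Hence
\[
|\theta_k-\hth|\le(1-\delta/\Gamma)|\theta_{k-1}-\hth|+\delta e_k .
\]
Summing over $k$ gives $\sum_{k=0}^{N-1}|\theta_k-\hth|\le\Gamma\tmax/\delta+\Gamma\sum_{k=1}^Ne_k$, and Proposition~\ref{prop:err} concludes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:end}}\label{sec:pfcor}

Here $\lesssim$ depends only on $\Gamma_0$. In case (i), the main task is to bound the second moment of the posterior when $\theta\ne\ts$.

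\begin{lemma}\label{lem:l1}
In case (i), $\E[\pi_\theta(x_j^2)]\lesssim1$ for all $\theta\in\Theta$ and $j\in\{1,\dots,d\}$, where the expectation is over $y$.
\end{lemma}
\begin{proof}
Let $\beta_i$ be the columns of $B=A/\sigma$, and write $y/\sigma=x_{\star,j}\beta_j+v$. The random vector $v$ is symmetric. The standard Laplace law satisfies a Poincar\'e inequality with constant $4$ \cite{bobkov}. By tensorisation, the law of $v$ satisfies one with constant $\kappa=1+4L/\ts^2$.

Let $\rme^{-\Phi}$ be the density of $\sum_{i\ne j}x_i\beta_i+Z$ when $x$ follows the prior with parameter $\theta$. The function $\Phi$ is even, and $0\preceq\nabla^2\Phi\preceq\Id$ by \eqref{eq:tweedie} and Lemma~\ref{lem:bl}. Set $\varphi(s)=\Phi(v-s\beta_j)$. Under $\pi_\theta$, the coordinate $x_j$ has density proportional to $\exp[-\theta|s|-\varphi(s-x_{\star,j})]$.

Let $\Psi(s)=(-\varphi'(s))_+=\ip{\beta_j}{\nabla\Phi(v-s\beta_j)}_+$. This function is non-increasing in $s$. Since $(\nabla^2\Phi)^2\preceq\nabla^2\Phi$, almost everywhere we have
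\[
\|\nabla_v\Psi(s)\|^2\le-\Psi'(s)\le L .
\]
By symmetry, $\Psi(0)=0$ with probability at least $1/2$, and the same then holds for $\Psi(s)$ when $s\ge0$. A function $h$ of $v$ that vanishes with probability at least $1/2$ satisfies $\E[h^2]\le2\Var(h)\le2\kappa\,\E\|\nabla h\|^2$. Taking $h=\Psi(s)$ and $h=\Psi(s)^{3/2}$ gives $\E[\Psi(0)^2]\le2\kappa L$ and, for almost all $s\ge0$,
\[
\E[\Psi(s)^2]\le2\kappa\,\E[-\Psi'(s)],\qquad\E[\Psi(s)^3]\le(9\kappa/4)\,\E[-(\Psi^2)'(s)].
\]
Integrating these inequalities,
\[
\int_0^\infty s\,\E[\Psi(s)^3]\,\rmd s\le\frac{9\kappa}4\int_0^\infty\E[\Psi(s)^2]\,\rmd s\le\frac{9\kappa^2}2\,\E[\Psi(0)]\lesssim1 .
\]
Hence $\tau=\inf\{s\ge0:\Psi(s)\le\theta/2\}$ satisfies $\E[\tau^2]\lesssim1$.

Beyond $s_0=|x_{\star,j}|+\tau$, the log-density of $x_j$ has slope at most $-\theta/2$. So $(x_j-s_0)_+$ is stochastically dominated by an exponential variable with rate $\theta/2$, and $\pi_\theta((x_j)_+^2)\le2s_0^2+16/\theta^2$. The right side has expectation $\lesssim1$. The negative part of $x_j$ is handled by symmetry.
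\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:end}]
In both cases $b_i^2\le L$. In case (i), $\sum_ib_i^{4/3}\ge L^{-1/3}\|A\|_\Fro^2/\sigma^2$. In case (ii), for $x\in\mathsf N^\perp$,
\[
\|PAx\|=\min_{x'\in\mathsf N}\|A(x-x')\|\ge\|x\|/\|A^{-1}\| .
\]
So $B$ has $p\ge d/2$ singular values that are at least $\Gamma_0^{-1/2}$. In both cases Proposition~\ref{prop:D} gives $d\lesssim D$.

Next, we check that the two quantities bounded by $\Gamma d$ in \textbf{H}\ref{H3} have expectation $\lesssim d$. In case (i), $g(0)=0$ and $\E[f_y(0)]=\|B\|_\Fro^2/\ts^2+d_y/2\lesssim d$, and Lemma~\ref{lem:l1} handles the second moment. In case (ii), $f_y(X_0)=0$ and $\E[g(X_0)]\le p/\ts+M\sqrt d\,\E\|\sigma A^{-1}z\|\lesssim d$. Moreover, by Lemma~\ref{lem:var},
\[
\pi_\theta(\|\cdot-X_0\|^2)\le2\Gamma_0\,\pi_\theta(f_y)\le2\Gamma_0\{d+\theta g(X_0)\}.
\]

By Markov's inequality, \textbf{H}\ref{H3} holds with probability at least $1-\eta/2$ for some $\Gamma$ depending only on $\Gamma_0$ and $\eta$. By Theorem~\ref{thm:sample}, after enlarging $\Gamma$, the hypothesis of Theorem~\ref{thm:algo}(b) and the bound $|\hth-\ts|\le\Gamma d^{-1/2}$ hold with probability at least $1-\eta/2-Cd^{-1/2}$. Our choice of parameters gives $\gamma\le1/(2L)$ and $\varepsilon_N\le3\varepsilon+d^{-1/2}$. Theorem~\ref{thm:algo}(b) now yields the claim.
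\end{proof}

\end{document}
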